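\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\vol{\mathrm{vol}}
\def\G{\mathrm{G}}
\def\Gm{\overline{\mathrm{G}}}
\def\dd{\,\mathrm{d}}
\def\one{\mathbf{1}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[Discrete Rogers-Shephard inequalities with a minimal cube]
{Rogers-Shephard type inequalities for the lattice point enumerator with a minimal cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove or shrink the cubes in the discrete Rogers-Shephard inequalities of Alonso-Guti\'errez, Lucas and Yepes Nicol\'as. For non-empty convex bounded sets $K,L\subset\R^n$ and $U=(-1/2,1/2]^n$, we prove that the lattice point enumerator satisfies
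\[
\G_n(K-K)\leq 4^n\max_{x\in\R^n}\G_n(K+x)
\]
and
\[
\bigl(\G_n(K+L)^{1/n}+1\bigr)^n\,\G_n\bigl(K\cap(-L)\bigr)\leq 4^n\,\G_n(K+U)\,\G_n(L-U).
\]
The base $4$ and the cube $U$ are best possible. We deduce that $\G_n(K-K)\leq\binom{2n}{n}\G_n(K+U)$ whenever $\G_n(K-K)^{1/n}+1\leq n/\log(4n)$. For arbitrary $K$ we obtain the constant $\binom{2n}{n}$ with a cube whose side decreases to $5/4$ as $n\to\infty$, in place of the known side $3/2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

For $A,B\subset\R^n$ we write $A\pm B=\{a\pm b:\,a\in A,\,b\in B\}$. Lebesgue measure is denoted by $\vol$, or by $\vol_k$ in dimension $k$, a point having $\vol_0$ equal to $1$. The orthogonal projection onto a linear subspace $H$ is $P_H$. Rogers and Shephard \cite{RS1,RS2} proved the following two inequalities, which extend from compact to bounded sets by taking closures.

\begin{thm}\label{t:RS}
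Let $K\subset\R^n$ be a non-empty convex bounded set and let $H$ be a $k$-dimensional linear subspace. Then
\begin{equation}\label{e:RS}
\vol(K-K)\leq\binom{2n}{n}\vol(K),
\end{equation}
with equality for simplices, and
\begin{equation}\label{e:RSps}
\vol_{n-k}(P_{H^\perp}K)\,\vol_k(K\cap H)\leq\binom{n}{k}\vol(K).
\end{equation}
\end{thm}

We are interested in versions of these results for the \emph{lattice point enumerator} $\G_n(M)=|M\cap\Z^n|$. In the plane, Gardner and Gronchi \cite{GG} found such a version for lattice polygons.

\begin{thm}\label{t:GG}
If $P\subset\R^2$ is a convex polygon with integer vertices and $b$ integer points on its boundary, then $\G_2(P-P)\leq6\G_2(P)-b-5$.
\end{thm}

For $n\geq3$ the quotient $\G_n(K-K)/\G_n(K)$ is unbounded, even among lattice simplices, as Freyer and Henk \cite{FH} observed. Alonso-Guti\'errez, Lucas and Yepes Nicol\'as \cite{ALY} overcame this by adding a cube on the right-hand side, as in the discrete Brunn-Minkowski inequality of \cite{IYZ}.

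\begin{thm}\label{t:ALY}
Let $K,L\subset\R^n$ be non-empty convex bounded sets and let $H$ be spanned by the first $k$ coordinate vectors, $1\leq k\leq n-1$. Then
\begin{gather}
\G_n(K-K)\leq\binom{2n}{n}\G_n\bigl(K+(-3/4,3/4)^n\bigr),\label{e:ALY1}\\
\G_n(K+L)\G_n\bigl(K\cap(-L)\bigr)\leq\binom{2n}{n}\G_n\bigl(K+(-1,1)^n\bigr)\G_n\bigl(L+(-1,1)^n\bigr),\label{e:ALY2}\\
\G_{n-k}(P_{H^\perp}K)\G_k(K\cap H)\leq\binom{n}{k}\G_n\bigl(K+(-1,1)^n\bigr).\label{e:ALY3}
\end{gather}
\end{thm}

The last two inequalities also appear in \cite{ALY} with correction terms, which we leave out of our comparisons. We know of no later reduction of these cubes. The recent functional inequality of Alonso-Guti\'errez and S\'anchez-Loscertales \cite[Theorem~1.2]{AS} is equivalent to \eqref{e:ALY1} and uses the same cube. The estimates of Freyer and Lucas \cite{FL} and of Wang and Xue \cite{WX} are of another kind, since they bound $\G_n$ by the volume and the successive minima.

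The size of the cube matters, because its effect can be exponential in $n$, whereas
\begin{equation}\label{e:binom}
\frac{4^n}{2\sqrt n}\leq\binom{2n}{n}\leq4^n.
\end{equation}
Put
\[
U_s=(-s/2,s/2]^n,\qquad U=U_1,\qquad \Gm_n(M)=\max_{x\in\R^n}\G_n(M+x).
\]
If $\G_n(K-K)\leq c\,\G_n(K+B)$ holds for all singletons $K$, then $B+\Z^n=\R^n$. Hence no proper subset of $U$, and no set of volume less than $1$, can serve as the added set, whatever the constant $c$ is.

Our first result needs no cube at all. It uses the functional $\Gm_n$, familiar from lattice algorithms \cite{DPV}, and it is invariant under translations and unimodular maps.

\begin{theorem}\label{t:nocube}
Let $K\subset\R^n$ be a non-empty convex bounded set. Then
\begin{equation}\label{e:nocube}
\Gm_n(K-K)\leq4^n\,\Gm_n(K).
\end{equation}
In particular, $\G_n(K-K)\leq4^n\,\G_n(K+U)$.
\end{theorem}

This bound is never more than $2\sqrt n$ times that of \eqref{e:ALY1}, and it can be exponentially smaller: for $K=[1/2,3/2]^n$ it replaces $\binom{2n}{n}3^n$ by $4^n2^n$. The usual packing argument, as in the estimates for star numbers of lattice coverings (see \cite{XZ}), gives \eqref{e:nocube} only with the constant $\vol(2K-K)/\vol(K)$, whose $n$-th root tends to $3+2\sqrt2$ for simplices. We will also see that for $n\geq3$ the constant in \eqref{e:nocube} cannot be lowered to $\binom{2n}{n}$ (Proposition~\ref{p:example}).

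For two sets, the cubes of side $2$ in \eqref{e:ALY2} can be replaced by unit cubes, with an additional gain on the left-hand side.

\begin{theorem}\label{t:unit}
Let $K,L\subset\R^n$ be non-empty convex bounded sets. Then
\begin{equation}\label{e:unit}
\bigl(\G_n(K+L)^{1/n}+1\bigr)^n\,\Gm_n\bigl(K\cap(-L)\bigr)\leq4^n\,\G_n(K+U)\,\G_n(L-U).
\end{equation}
\end{theorem}

The summand $1$ compensates for the gap in \eqref{e:binom} unless the sets are very large. In that range we obtain the minimal cube and the classical constant together.

\begin{corollary}\label{c:range}
Let $K,L\subset\R^n$ be non-empty convex bounded sets.
\begin{enumerate}
\item If $n\leq2$, or if $\G_n(K-K)^{1/n}+1\leq n/\log(4n)$, then
\begin{equation}\label{e:optimal}
\G_n(K-K)\leq\binom{2n}{n}\G_n(K+U).
\end{equation}
\item If $\G_n(K+L)^{1/n}+1\leq2n/\log(4n)$, then
\[
\G_n(K+L)\,\Gm_n\bigl(K\cap(-L)\bigr)\leq\binom{2n}{n}\G_n(K+U)\,\G_n(L-U).
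\]
\end{enumerate}
\end{corollary}

For instance, \eqref{e:optimal} holds for every convex subset of an axis-parallel cube of side $n/(2\log(4n))-1$. We have not been able to prove \eqref{e:optimal} for all $K$ when $n\geq3$. With no restriction on the sets, we can still keep the classical constants and shrink all the cubes in Theorem~\ref{t:ALY}. Let
\[
\lambda_n=\binom{2n}{n}^{-1/n},
\]
a sequence which decreases from $\lambda_1=1/2$ to $1/4$.

\begin{theorem}\label{t:classical}
Let $K,L\subset\R^n$ be non-empty convex bounded sets. Then
\begin{equation}\label{e:cl1}
\G_n(K-K)\leq\binom{2n}{n}\G_n(K+U_{1+\lambda_n})
\end{equation}
and, with $s=1+\frac32\sqrt{\lambda_n}$,
\begin{equation}\label{e:cl2}
\G_n(K+L)\G_n\bigl(K\cap(-L)\bigr)\leq\binom{2n}{n}\G_n(K+U_s)\G_n(L+U_s).
\end{equation}
Moreover, for $H$ as in Theorem~\ref{t:ALY},
\begin{equation}\label{e:cl3}
\G_{n-k}(P_{H^\perp}K)\G_k(K\cap H)\leq\binom nk\G_n(K+U_{1+\mu_{n,k}}),
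\end{equation}
where $\mu_{n,k}<1$ is given by \eqref{e:mu} below, and $\mu_{2k,k}=\sqrt{\lambda_k}$.
\end{theorem}

For every $n\geq2$ these cubes are strictly smaller than those in Theorem~\ref{t:ALY}. The sides in \eqref{e:cl1} and \eqref{e:cl2} tend to $5/4$ and $7/4$, to be compared with $3/2$ and $2$.

\smallskip

Section~\ref{s:nocube} contains some preliminaries, the proof of Theorem~\ref{t:nocube} and a discussion of its constant. In Section~\ref{s:unit} we establish an inequality for arbitrary finite subsets of $\Z^n$, and derive Theorem~\ref{t:unit} and Corollary~\ref{c:range} from it. Theorem~\ref{t:classical} is proved in Section~\ref{s:classical}.

\section{A discrete Rogers-Shephard inequality without a cube}\label{s:nocube}

We first fix some notation. Let $Q=[-1/2,1/2]^n$, the dimension being clear from the context, and let $\one=(1,\dots,1)$. The floor function acts on vectors coordinatewise. For $I\subset\{1,\dots,n\}$, $P_I$ is the projection onto the corresponding coordinate subspace. The following facts are standard.

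\begin{lemma}\label{l:basic}
Let $M\subset\R^n$ be a non-empty convex bounded set and let $\varepsilon\geq0$. Then
\begin{enumerate}
\item $\vol(M)\leq\Gm_n(M)\leq\vol(M+Q)$,
\item $\Gm_n(2M)\leq2^n\,\Gm_n(M)$,
\item $\Gm_n(M+\varepsilon Q)\leq\G_n(M+U_{1+\varepsilon})$,
\item $\vol(M+\varepsilon Q)=\sum_{I\subset\{1,\dots,n\}}\varepsilon^{n-|I|}\vol_{|I|}(P_IM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of $\G_n(M+x)$ over $x\in Q$ is $\vol(M)$, and the unit cubes centered at the integer points of $M+x$ do not overlap. This gives (1). The set $2M+x$ has exactly $\G_n\bigl(M+(x-v)/2\bigr)$ points in the class $v+2\Z^n$, and there are $2^n$ classes, whence (2). Every $x\in\R^n$ is congruent modulo $\Z^n$ to a point of $U$, and $\varepsilon Q+U=U_{1+\varepsilon}$, so (3) holds. Finally, adding a segment of length $\varepsilon$ to a convex set increases its volume by $\varepsilon$ times the volume of its projection along the segment. Doing so in each coordinate direction yields (4).
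\end{proof}

The next argument combines the counting behind Ruzsa's triangle inequality (see \cite[Chapter~2]{TV}) with Minkowski's device of reducing modulo $2$, in the form of Lemma~\ref{l:basic}(2).

\begin{proof}[Proof of Theorem~\ref{t:nocube}]
Let $k=\dim K$ and let $\sigma$ be the $k$-dimensional Lebesgue measure on the affine hull of $2K$, so that $0<\sigma(2K)<\infty$. Fix $x\in\R^n$ and put $Z=(K-K+x)\cap\Z^n$. For each $z\in Z$ choose $a_z,b_z\in K$ with $z=a_z-b_z+x$.

By convexity, $K+b_z\subset2K$, and clearly $\sigma(K+b_z)=2^{-k}\sigma(2K)$. If $y\in K+b_z$, then $y+z-x\in K+a_z\subset2K$, that is, $z\in2K+x-y$. Thus a point $y\in2K$ lies in $K+b_z$ for at most
\[
\G_n(2K+x-y)\leq2^n\,\Gm_n(K)
\]
values of $z$. Integrating over $2K$ we get
\[
|Z|\,2^{-k}\sigma(2K)\leq2^n\,\Gm_n(K)\,\sigma(2K).
\]
Hence $|Z|\leq2^{n+k}\,\Gm_n(K)$, which implies \eqref{e:nocube}. The last assertion follows from Lemma~\ref{l:basic}(3) with $\varepsilon=0$.
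\end{proof}

\begin{remark}
The same idea gives a discrete form of Colesanti's inequality \cite{Co}, in which $4^n$ is exactly optimal. If $f$ is log-concave and $0<\int f<\infty$, then
\[
\sum_{z\in\Z^n}\,\sup_{a-b=z}\sqrt{f(a)f(b)}\leq4^n\sup_{x\in\R^n}\sum_{z\in\Z^n}f(z+x).
\]
Indeed, integrating $\sqrt{f(a)f(b)}\,f(y)\leq f\bigl(\frac{y+a}{2}\bigr)f\bigl(\frac{y+b}{2}\bigr)$ with respect to $y$ gives
\[
\sup_{a-b=z}\sqrt{f(a)f(b)}\int_{\R^n}f\leq2^n\int_{\R^n}f(y+z/2)f(y)\dd y,
\]
and it remains to sum over $z$, one class modulo $2\Z^n$ at a time. For $f(x)=e^{-\varepsilon(x_1+\dots+x_n)}$ on $[0,\infty)^n$, extended by zero, the two sides are $\coth(\varepsilon/4)^n$ and $4^n(1-e^{-\varepsilon})^{-n}$. Their quotient tends to $1$ as $\varepsilon\to0$.
\end{remark}

For sets, the next result shows that the best constant in \eqref{e:nocube} lies in $\bigl(\binom{2n}{n},4^n\bigr]$ when $n\geq3$.

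\begin{proposition}\label{p:example}
For every $n\geq3$ there is a simplex $K\subset\R^n$ such that $\G_n(K-K)>\binom{2n}{n}\Gm_n(K)$.
\end{proposition}

\begin{proof}
Let $S$ be an $n$-simplex with an edge $F_0$ in $\{x_n=0\}$ and the opposite $(n-2)$-face $F_1$ in $\{x_n=1\}$. Let $f(t)$ and $h(t)$ be the $(n-1)$-volumes of the sections of $S$ and $S-S$ by $\{x_n=t\}$, and put $c=\vol_{n-1}(F_1-F_0)>0$.

The section of $S$ at height $t\in[0,1]$ is $(1-t)F_0+tF_1$, so $f(t)=c(1-t)t^{n-2}$ there. As $n\geq3$, the function $f$ is continuous and piecewise polynomial on all of $\R$. The function $h$ is continuous and piecewise polynomial on $[-1,1]$, with $h(\pm1)=c$. For a positive integer $w$, the trapezoidal rule with step $1/w$ therefore gives
\begin{align*}
\alpha_w&:=\sum_{j=-w}^{w}h(j/w)=w\,\vol(S-S)+c+O(1/w),\\
\beta_w&:=\sup_{\theta\in\R}\sum_{j\in\Z}f\bigl((j+\theta)/w\bigr)=w\,\vol(S)+O(1/w).
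\end{align*}
Since $S$ gives equality in \eqref{e:RS}, we can fix $w$ with $\alpha_w>\binom{2n}{n}\beta_w$.

Let $K_r$ be the image of $S$ under $\mathrm{diag}(r,\dots,r,w)$. Counting in each hyperplane $\{x_n=j\}$ shows that $\G_n(K_r-K_r)/r^{n-1}\to\alpha_w$ as $r\to\infty$. A translate of $K_r$ meets at most $w+1$ of these hyperplanes. Applying Lemma~\ref{l:basic}(1) and (4) in each of them, we obtain $\Gm_n(K_r)\leq\beta_wr^{n-1}+O(r^{n-2})$. So $K=K_r$ works for large $r$.
\end{proof}

\section{Discrete Rogers-Shephard inequalities with the unit cube}\label{s:unit}

We will count pairs of rounded midpoints. Rounded midpoints also occur in the discrete Pr\'ekopa-Leindler inequality of Klartag and Lehec \cite{KL}, and our induction follows the slicing pattern of the discrete Brunn-Minkowski inequalities in \cite{GT,IYZ}. Its one-dimensional step is the following.

\begin{lemma}\label{l:onedim}
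Let $a\geq c\geq0$ with $a>0$, and let $f,h:\Z\longrightarrow\R_{\geq0}$ be finitely supported. Suppose that, for all $d\in\Z$,
\begin{gather*}
a\,h(2d)\leq f(d),\qquad c\,h(2d+1)\leq\min\{f(d),f(d+1)\},\\
(a+c)\,h(2d+1)\leq f(d)+f(d+1).
\end{gather*}
Then
\[
(a+c)\Bigl(\sum_{k\in\Z}h(k)+\max_{k\in\Z}h(k)\Bigr)\leq4\sum_{d\in\Z}f(d).
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=c/a\in[0,1]$, $g=(a+c)h$, $F=\sum_df(d)$ and $f^*=\max_df(d)$. Let $m_d$ and $M_d$ be the minimum and the maximum of $f(d)$ and $f(d+1)$, and define
\[
\psi(2d)=(1+\varepsilon)f(d),\qquad\psi(2d+1)=(1-\varepsilon)(M_d+m_d)+(1+\varepsilon)m_d.
\]
We have $g\leq\psi$. At even integers this is the first hypothesis. At odd integers it follows from $g(2d+1)\leq M_d+m_d$ and
\[
\varepsilon g(2d+1)=(1+\varepsilon)c\,h(2d+1)\leq(1+\varepsilon)m_d.
\]
Moreover,
\begin{equation}\label{e:double}
2g(k)\leq\psi(k)+(1+\varepsilon)f^*\quad\text{for all }k\in\Z.
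\end{equation}
For even $k$ this holds because $g(k)\leq\psi(k)\leq(1+\varepsilon)f^*$. For $k=2d+1$ it holds because $2g(k)\leq2M_d+2m_d=\psi(k)+(1+\varepsilon)M_d$.

Choose $d^*$ with $f(d^*)=f^*$. Using $m_d\leq f(d)$ for $d<d^*$ and $m_d\leq f(d+1)$ for $d\geq d^*$, we find $\sum_dm_d\leq F-f^*$. Since $\sum_d(M_d+m_d)=2F$, it follows that
\[
\sum_k\psi(k)\leq(1+\varepsilon)F+2(1-\varepsilon)F+(1+\varepsilon)(F-f^*)=4F-(1+\varepsilon)f^*.
\]
Adding \eqref{e:double} at one point where $g$ is maximal to the inequalities $g(k)\leq\psi(k)$ at all other points, we get $\sum_kg(k)+\max_kg(k)\leq4F$.
\end{proof}

\begin{lemma}\label{l:halving}
Let $X,Z\subset\Z^n$ be non-empty finite sets, let $b:Z\longrightarrow\Z^n$ be any map, and let
\[
E(X,Z,b)=\left\{\left(\fl{\frac{x+b(z)+z}{2}},\fl{\frac{x+b(z)}{2}}\right):\ x\in X,\ z\in Z\right\}.
\]
Then
\begin{equation}\label{e:halving}
4^n\,|E(X,Z,b)|\geq\bigl(|Z|^{1/n}+1\bigr)^n|X|.
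\end{equation}
\end{lemma}

\begin{proof}
Set $\beta_n(m)=(m^{1/n}+1)^n$ for $m,n\geq1$, together with $\beta_0(1)=1$ and $\beta_n(0)=0$ for all $n\geq0$. We show by induction on $n\geq0$ that
\[
4^n|E(X,Z,b)|\geq\beta_n(|Z|)\,|X|,
\]
now allowing empty sets. This is trivial if $n=0$ or if one of the sets is empty. So let $n\geq1$, let $X$ and $Z$ be non-empty, and write $E=E(X,Z,b)$ and $x=(x_1,x')\in\Z\times\Z^{n-1}$.

For $k\in\Z$ let $Z_k=\{z':\,(k,z')\in Z\}$, $b_k(z')=b(k,z')'$ and $h(k)=4^{1-n}\beta_{n-1}(|Z_k|)$. The induction hypothesis says that
\begin{equation}\label{e:IH}
|E(Y,Z_k,b_k)|\geq h(k)\,|Y|\quad\text{for every finite }Y\subset\Z^{n-1}.
\end{equation}
For $x'\in\Z^{n-1}$, split $\{x_1:\,(x_1,x')\in X\}$ into its even and its odd elements, and let $a(x')\geq c(x')$ be the sizes of the two parts. For $j\geq1$ put
\[
A_j=\{x':\,a(x')\geq j\},\qquad C_j=\{x':\,c(x')\geq j\}.
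\]
The numbers $a=\sum_j|A_j|$ and $c=\sum_j|C_j|$ satisfy $a\geq c$ and $a+c=|X|$. Finally, for $d\in\Z$ and $R\in\Z^{n-1}\times\Z^{n-1}$, let
\[
\nu_d(R)=\bigl|\{(p,q)\in E:\ p_1-q_1=d,\ (p',q')=R\}\bigr|,\qquad f(d)=\sum_R\nu_d(R),
\]
so that $|E|=\sum_df(d)$.

Fix $x'$ and $z=(k,z')\in Z$. The points $(x_1,x')\in X$, together with $z$, produce pairs $(p,q)\in E$ with a common value $R=(p',q')$. This $R$ is the pair that $x'$ and $z'$ produce in dimension $n-1$, with the map $b_k$. Writing $y=x_1+b(z)_1$, we have $q_1=\fl{y/2}$ and
\[
p_1-q_1=\begin{cases}\fl{k/2}&\text{if $y$ is even},\\ \lceil k/2\rceil&\text{if $y$ is odd}.\end{cases}
\]
Distinct values of $y$ of the same parity give distinct values of $q_1$. Hence $\nu_d(R)\geq a(x')$ if $k=2d$, while for $k=2d+1$
\[
\max\{\nu_d(R),\nu_{d+1}(R)\}\geq a(x'),\qquad\min\{\nu_d(R),\nu_{d+1}(R)\}\geq c(x').
\]
In particular $\nu_d\geq j$ on $E(A_j,Z_{2d},b_{2d})$, and \eqref{e:IH} yields
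\[
f(d)=\sum_{j\geq1}\bigl|\{R:\,\nu_d(R)\geq j\}\bigr|\geq\sum_{j\geq1}h(2d)\,|A_j|=a\,h(2d).
\]
The same argument with the sets $E(A_j,Z_{2d+1},b_{2d+1})$ and $E(C_j,Z_{2d+1},b_{2d+1})$ gives
\[
\sum_R\max\{\nu_d(R),\nu_{d+1}(R)\}\geq a\,h(2d+1),\quad
\sum_R\min\{\nu_d(R),\nu_{d+1}(R)\}\geq c\,h(2d+1).
\]
These two sums add up to $f(d)+f(d+1)$, and the second is at most $\min\{f(d),f(d+1)\}$. Thus Lemma~\ref{l:onedim} applies, and we get
\[
4^n|E|\geq B\,|X|,\quad\text{where}\quad B=\sum_k\beta_{n-1}(|Z_k|)+\max_k\beta_{n-1}(|Z_k|).
\]

It remains to check that $B\geq\beta_n(|Z|)$. If $n=1$, then $B=|Z|+1$. If $n\geq2$, define $r>0$ by $r^{n-1}=\max_k|Z_k|$. Then $\beta_{n-1}(|Z_k|)\geq|Z_k|(1+1/r)^{n-1}$ for all $k$, and so
\[
B\geq|Z|\left(1+\frac{r^{n-1}}{|Z|}\right)\left(1+\frac1r\right)^{n-1}\geq|Z|\bigl(1+|Z|^{-1/n}\bigr)^n=\beta_n(|Z|).
\]
The second step is H\"older's inequality in the form $\prod_{i=1}^n(1+u_i)\geq\bigl(1+(\prod_{i=1}^nu_i)^{1/n}\bigr)^n$.
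\end{proof}

Equality holds in \eqref{e:halving} for $X=\{0\}$, $Z=\{-1,0,1\}^n$ and $b(z)_i=\max\{-z_i,0\}$, since $E(X,Z,b)$ then has a single element.

\begin{proof}[Proof of Theorem~\ref{t:unit}]
We may assume that $M=K\cap(-L)$ is non-empty. Choose $u\in\R^n$ so that $X=(M+u)\cap\Z^n$ has $\Gm_n(M)$ elements, and let $Z=(K+L)\cap\Z^n$, which contains the origin. Write each $z\in Z$ as $z=k_z+l_z$ with $k_z\in K$ and $l_z\in L$, and put $b(z)=\fl{\one-u-l_z}$.

For $x\in X$ and $z\in Z$, the point $x-u$ belongs to both $K$ and $-L$. By convexity,
\[
\xi=\frac{x-u+k_z}{2}\in K,\qquad\eta=\frac{x-u-l_z}{2}\in-L.
\]
Since $x$ and $z=2\xi-2\eta$ are integer points, we have
\[
x+b(z)=\fl{2\eta+\one},\qquad x+b(z)+z=\fl{2\xi+\one}.
\]
For every $v\in\R^n$, $\fl{\fl{2v+\one}/2}=\fl{v+\one/2}\in v+U$. Therefore
\[
E(X,Z,b)\subset(K+U)\times(-L+U).
\]
As $\G_n(-L+U)=\G_n(L-U)$, inequality \eqref{e:unit} follows from Lemma~\ref{l:halving}.
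\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:range}]
We use the elementary bound $(1+1/\gamma)^n\geq e^{n/(\gamma+1)}$ for $\gamma>0$.

For (2), we may assume that $\gamma=\G_n(K+L)^{1/n}$ is positive. The hypothesis gives $(\gamma+1)^n\geq2\sqrt n\,\gamma^n$, and the claim follows from \eqref{e:unit} and \eqref{e:binom}.

For (1), let $\gamma=\G_n(K-K)^{1/n}\geq1$. Theorem~\ref{t:nocube} and Theorem~\ref{t:unit} with $L=-K$ give
\[
\gamma^n(\gamma+1)^n\leq4^n\,\Gm_n(K)\,(\gamma+1)^n\leq16^n\,\G_n(K+U)^2.
\]
Consequently, for every $K$,
\[
\G_n(K-K)\leq4^n\,(1+1/\gamma)^{-n/2}\,\G_n(K+U).
\]
If $\gamma+1\leq n/\log(4n)$, then $(1+1/\gamma)^{n/2}\geq2\sqrt n$, and \eqref{e:binom} gives \eqref{e:optimal}.

Now let $n\leq2$, and put $S=(K+U)\cap\Z^n$. If $z=v-w\in\Z^n$ with $v,w\in K$, then $z=\fl{v+\one/2}-\fl{w+\one/2}\in S-S$. Hence $\G_n(K-K)\leq|S-S|$. Since $K+U$ is convex, the convex hull $P$ of $S$ satisfies $P\cap\Z^n=S$. If $\dim P\leq1$, then $S$ is an arithmetic progression and $|S-S|=2|S|-1$. Otherwise Theorem~\ref{t:GG} gives $|S-S|\leq\G_2(P-P)\leq6|S|$.
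\end{proof}

\section{Discrete inequalities with the classical constants}\label{s:classical}

As in \cite{ALY}, we now pass through the volume. The difference is that we first expand by Lemma~\ref{l:basic}(1) and (4), which is Davenport's bound \cite{Da}, and then apply Theorem~\ref{t:RS} to each coordinate projection in its own dimension. Freyer and Lucas \cite{FL} combined Davenport's bound with \eqref{e:RSps} in their work on successive minima.

The quotients $\binom{2i}{i}/\binom{2i-2}{i-1}=4-2/i$ increase with $i$, and so do their geometric means $1/\lambda_i$. Hence
\begin{equation}\label{e:central}
\binom{2i}{i}\leq\lambda_n^{-i}=\binom{2n}{n}\lambda_n^{n-i}\quad\text{for }0\leq i\leq n.
\end{equation}
For $1\leq k\leq n-1$, let $\mu_{n,k}$ be the least $\mu>0$ such that
\begin{equation}\label{e:mu}
\binom{i+j}{j}\leq\binom nk\mu^{n-i-j}\quad\text{for all }0\leq i\leq n-k,\ 0\leq j\leq k.
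\end{equation}
We have $\mu_{n,k}<1$, because $\binom{i+j}{j}<\binom nk$ in this range unless $(i,j)=(n-k,k)$. For $i,j\leq k$, Vandermonde's identity, the Cauchy-Schwarz inequality and \eqref{e:central} give
\[
\binom{i+j}{j}=\sum_l\binom il\binom jl\leq\binom{2i}{i}^{1/2}\binom{2j}{j}^{1/2}\leq\binom{2k}{k}\lambda_k^{(2k-i-j)/2},
\]
with equality for $i=j=0$. Thus $\mu_{2k,k}=\sqrt{\lambda_k}$.

\begin{lemma}\label{l:projsect}
Let $F\subset\R^n$ be a convex bounded set and let $H$ be as in Theorem~\ref{t:ALY}. Then
\[
\G_{n-k}(P_{H^\perp}F)\G_k(F\cap H)\leq\binom nk\vol(F+\mu_{n,k}Q).
\]
\end{lemma}

\begin{proof}
We may assume that $F\cap H\neq\emptyset$. Let $I\subset\{k+1,\dots,n\}$ and $J\subset\{1,\dots,k\}$. The projection of $P_{I\cup J}F$ onto the coordinates in $I$ is $P_IF$, and its section by the subspace of the coordinates in $J$ contains $P_J(F\cap H)$. So \eqref{e:RSps} and \eqref{e:mu} yield
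\[
\vol_{|I|}(P_IF)\,\vol_{|J|}\bigl(P_J(F\cap H)\bigr)\leq\binom nk\mu_{n,k}^{\,n-|I|-|J|}\,\vol_{|I|+|J|}(P_{I\cup J}F).
\]
Sum over all $I$ and $J$. By Lemma~\ref{l:basic}(1) and (4), the left-hand sides add up to at least $\G_{n-k}(P_{H^\perp}F)\G_k(F\cap H)$, and the right-hand sides add up to $\binom nk\vol(F+\mu_{n,k}Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classical}]
By Lemma~\ref{l:basic}(1) and (3), every non-empty convex bounded set $M$ satisfies
\begin{equation}\label{e:back}
\vol(M+\varepsilon Q)\leq\G_n(M+U_{1+\varepsilon})\quad\text{for }\varepsilon\geq0.
\end{equation}
Using Lemma~\ref{l:basic}(1) and (4), then \eqref{e:RS} for each $P_IK$, and then \eqref{e:central}, we obtain
\begin{align*}
\G_n(K-K)&\leq\sum_I\vol_{|I|}(P_IK-P_IK)\leq\sum_I\binom{2|I|}{|I|}\vol_{|I|}(P_IK)\\
&\leq\binom{2n}{n}\sum_I\lambda_n^{n-|I|}\vol_{|I|}(P_IK)=\binom{2n}{n}\vol(K+\lambda_nQ).
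\end{align*}
Together with \eqref{e:back}, this proves \eqref{e:cl1}. Likewise, \eqref{e:cl3} follows from Lemma~\ref{l:projsect} and \eqref{e:back}.

For \eqref{e:cl2} we lift to $\R^{2n}$, as Rogers and Shephard did in \cite{RS2}. The map $T(x,y)=(y/2+x,\,y/2-x)$ of $\R^n\times\R^n$ preserves volume and satisfies $T(Q)\subset\frac32Q$. Let $F=T^{-1}(K\times L)$ and $H=\R^n\times\{0\}$. Then
\[
P_{H^\perp}F=\{0\}\times(K+L),\qquad F\cap H=\bigl(K\cap(-L)\bigr)\times\{0\}.
\]
Lemma~\ref{l:projsect} in dimension $2n$, where $\mu_{2n,n}=\sqrt{\lambda_n}$, gives
\begin{align*}
\G_n(K+L)\G_n\bigl(K\cap(-L)\bigr)&\leq\binom{2n}{n}\vol\bigl(F+\sqrt{\lambda_n}\,Q\bigr)\\
&\leq\binom{2n}{n}\vol\bigl(K+\tfrac32\sqrt{\lambda_n}\,Q\bigr)\vol\bigl(L+\tfrac32\sqrt{\lambda_n}\,Q\bigr).
\end{align*}
It remains to apply \eqref{e:back} to both factors.
\end{proof}

\subsection{Sharpness and the continuous inequalities}

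If $K$ is a convex body with non-empty interior and $B$ is a non-empty bounded set, then $\G_n(rK+B)/r^n$ and $\Gm_n(rK)/r^n$ tend to $\vol(K)$ as $r\to\infty$ (cf.~\cite[Section~3.1]{ALY}). Applying Theorem~\ref{t:classical} to dilates thus recovers the corresponding inequalities for the volume, so its binomial constants are optimal. Dilates of a simplex $K$, with $L=-K$, also show that the constants in Theorems~\ref{t:nocube} and \ref{t:unit} cannot be smaller than $\binom{2n}{n}$. By \eqref{e:binom}, the base $4$ in these theorems is therefore best possible.

We leave open whether \eqref{e:optimal} holds for all convex bounded sets when $n\geq3$. By Theorem~\ref{t:nocube}, it holds up to a factor of at most $2\sqrt n$. By Proposition~\ref{p:example}, it cannot be obtained through the intermediate quantity $\Gm_n(K)$.

\end{document}
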